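\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\dif}{\mathrm{d}}

\begin{document}

\title[Latency of the $(n,k)$ fork-join queue]{A factor-two formula for the steady-state latency of the $(n,k)$ fork-join queue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $(n,k)$ fork-join queue is the basic model of download delay in erasure-coded storage. For Poisson arrivals and exponential service, we give a closed formula that determines its steady-state mean latency within a factor of two, for all $k<n$ and on the whole stability region. This settles a problem listed by Aggarwal and Lan. The proof rests on an exact identity for one exponential moment of the latency, which comes from Stein's equation for a single server. The formula is exact when the arrival rate equals the service rate of one server.

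We also show that the upper bound holds for any placement of the files on any number of identical servers. For arbitrary codes, placements and service rates, we find the exact exponential decay rate of the latency distribution.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Redundancy is a standard way to shorten delays in parallel service systems. Under an $(n,k)$ maximum distance separable code, a file is stored as $n$ chunks on $n$ servers, and any $k$ chunks suffice to rebuild it. A request can therefore be sent to all $n$ servers and answered by the first $k$ that finish. The queueing model of this scheme is the $(n,k)$ fork-join queue of Joshi, Liu and Soljanin \cite{JLS}. For $k=1$ and exponential service it is an $M/M/1$ queue. For $k=n$ it is the classical fork-join queue, which has been solved for $n=2$ \cite{FH,NT} and for which bounds of the right order are known \cite{NT,BMS}.

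The range $1<k<n$, which is the relevant one for coding, is much less understood. The explicit upper bounds on the mean latency in \cite{JLS,BPC} become infinite strictly inside the stability region, while the lower bound stays finite up to its boundary. Aggarwal and Lan \cite[Section 3.6]{AL} list as open, even for exponential service, the problem of finding an efficient upper bound that meets the stability condition. Their list also includes general file placement, heterogeneous servers, and guarantees for the approximation proposed in \cite{BPC}. They record in \cite[Section 1.3]{AL} that no characterization of the tail is available. Our aim is to solve the first problem up to a factor of two, to determine the tail exponent, and to give bounds for the other three problems under exponential service.

\subsection{Summary of results and contributions}
In the \emph{$(n,k)$ fork-join queue}, requests arrive as a Poisson process of rate $\lambda>0$, and each request places one task at each of $n$ first-come first-served servers. The service times of the tasks are independent and exponential with rate $\mu$. As soon as $k$ of its tasks are complete, a request leaves and its other tasks are cancelled. The stability condition is $\rho:=k\lambda/(n\mu)<1$. We write $T$ for the steady-state latency, that is, the time a request spends in the system.

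Let $m=n-k\ge1$, and define
\begin{equation}\label{e:LH}
L=\frac{1}{\mu-\lambda}\log\frac{n\mu-k\lambda}{m\mu}=\int_0^k\frac{\dif x}{m\mu+x(\mu-\lambda)},
\qquad H=\frac{k}{n\mu-k\lambda}.
\end{equation}
The integral defines $L$ at $\lambda=\mu$. It also shows that $L\ge H$ for $\lambda\le\mu$ and $L\le H$ for $\lambda\ge\mu$. These two numbers determine the mean latency as follows.

\begin{theorem}[Mean latency]\label{thm:mean}
In the $(n,k)$ fork-join queue with $1\le k<n$ and $\lambda<n\mu/k$, the following statements hold.

(i) We have
\[
\E\, e^{(\mu-\lambda)T}=\frac{n\mu-k\lambda}{(n-k)\mu}.
\]

(ii) The mean $\E T$ lies between $L$ and $H$, and
\[
\tfrac12\max\{L,H\}\ \le\ \E T\ \le\ \max\{L,H\}.
\]
In particular, $\E T=k/((n-k)\mu)$ when $\lambda=\mu$.

(iii) For fixed $n,k,\mu$, we have $\E T/H\to(k+1)/(2k)$ as $\lambda\uparrow n\mu/k$.
\end{theorem}

The case $\lambda=\mu$ and part (iii) show that neither of the constants $1$ and $\frac12$ can be improved.

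\begin{remark}
Badita, Parag and Chamberland \cite{BPC} proposed the approximation
\[
\E T\approx A:=\sum_{i=1}^k\frac1{(m+i)\mu-i\lambda},
\]
which is a Riemann sum for $L$. For $\lambda\le\mu$, a termwise comparison gives $A\le L\le(2\log2)A$, so that $\frac12\le\E T/A\le2\log2$. The approximation is exact at $\lambda=\mu$. It has no uniform guarantee beyond that point, since $\E T/A\to(k+1)/2$ in heavy traffic by part (iii).
\end{remark}

\begin{theorem}[Tail latency]\label{thm:tail}
In the setting of Theorem \ref{thm:mean}, let $\gamma_k$ be the root in $(0,n\mu)$ of $(\lambda+\eta)(1-\eta/(n\mu))^k=\lambda$. Then
\[
\lim_{t\to\infty}-\frac1t\log\PP(T>t)=\gamma:=\min\{(m+1)\mu-\lambda,\ \gamma_k\}.
\]
Moreover $1/H\le\gamma\le2/(\rho H)$, and for all $t\ge0$,
\[
\PP(T>t)\ge e^{-\gamma t},\qquad \PP(T>L+t)\le2e^{-t/(2H)}.
\]
\end{theorem}

Our remaining results concern a \emph{storage system} with $N$ servers of rates $\mu_1,\dots,\mu_N>0$ and finitely many files. File $c$ is stored on a set $S_c$ of servers and needs $k_c$ chunks, where $1\le k_c\le|S_c|$. Its requests form an independent Poisson process of rate $\lambda_c>0$. Each of them places a task at every server of $S_c$ and leaves after $k_c$ completions, cancelling the other tasks. Service is again first-come first-served, with independent exponential service times. We put $\Lambda=\sum_c\lambda_c$. Now $T$ is the steady-state latency of a typical request, which asks for file $c$ with probability $\lambda_c/\Lambda$.

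\begin{theorem}[General placement]\label{thm:place}
Suppose that all servers have rate $\mu$, and that $|S_c|=n$ and $k_c=k<n$ for all files. If
\[
\lambda:=\max_s\sum_{c:\,s\in S_c}\lambda_c<\frac{n\mu}k,
\]
then the system is stable and, with $L$ and $H$ as in \eqref{e:LH},
\[
\E T\le\max\{L,H\},\qquad \PP(T>L+t)\le2e^{-t/(2H)}\quad(t\ge0).
\]
\end{theorem}

When all servers receive tasks at the same rate, the condition on $\lambda$ is the exact stability condition. This covers the partial fork-join system of \cite{JSW} in which each request samples $n$ of the $N$ servers at random.

For a nonempty set $J$ of servers, let $\mu(J)=\sum_{s\in J}\mu_s$. A request for file $c$ must obtain at least $d_c(J)=(k_c-|S_c\setminus J|)^+$ of its chunks from $J$. Define
\[
\rho_J=\frac{\sum_c\lambda_cd_c(J)}{\mu(J)},\qquad
\psi_J(\eta)=\sum_{c:\,d_c(J)\ge1}\lambda_c\Big[\Big(1-\frac{\eta}{\mu(J)}\Big)^{-d_c(J)}-1\Big]-\eta .
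\]
If $0<\rho_J<1$, the convex function $\psi_J$ has a unique zero $\gamma_J$ in $(0,\mu(J))$ and is negative on $(0,\gamma_J)$. If $\rho_J=0$, we set $\gamma_J=\infty$. Finally, let $\rho=\max_J\rho_J$ and $\gamma=\min_J\gamma_J$. We shall see that this agrees with the notation used above.

\begin{theorem}[Heterogeneous servers and codes]\label{thm:general}
The storage system has a stationary distribution if and only if $\rho<1$. In that case the following statements hold.

(i) We have $\lim_{t\to\infty}-t^{-1}\log\PP(T>t)=\gamma$.

(ii) With $\bar k=\sum_c\lambda_ck_c/\Lambda$ and $\mu_*=\min_s\mu_s$,
\[
\PP(T>t)\le\bar k\,e^{-\mu_*(1-\rho)t}\quad(t\ge0),\qquad \E T\le\frac{1+\log\bar k}{\mu_*(1-\rho)}.
\]
\end{theorem}

\begin{remark}
We prove a matching lower bound on the mean only for the $(n,k)$ fork-join queue. It shows that the bound on $\E T$ in Theorem \ref{thm:place} is within a factor of two of the best bound depending only on $n,k,\lambda,\mu$, but a particular placement may do much better. We do not treat non-exponential service times.
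\end{remark}

\subsection{Related works}
Three lines of research are close to ours.

{\it (a) Bounds for the $(n,k)$ fork-join queue.}
The upper bound of \cite{JLS} comes from a split-merge queue and requires $\lambda\sum_{i=m+1}^ni^{-1}<\mu$. The lower bound there is $\sum_{i=m+1}^n(i\mu-\lambda)^{-1}$. Versions for general service times are given in \cite{JSW}. In \cite{BPC} the system is represented as a tandem of $k$ queues with pooled service, a representation that we use in Section \ref{s:queue}. The upper bound obtained there requires $\lambda<\mu$. Further bounds, computed from the stationary laws of auxiliary Markov chains, appear in \cite{PC}. For a $(14,10)$ code the stability region is $\lambda<1.4\mu$, and the two explicit upper bounds blow up at about $0.86\mu$ and at $\mu$. At $\lambda=\mu$ the lower bound is about $1.35/\mu$, whereas Theorem \ref{thm:mean} gives $\E T=2.5/\mu$.

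A bound that is finite on the whole stability region can be obtained by combining the optimality of full redundancy under memoryless service \cite{SLR} with the independence bound for random dispatching \cite{WHJSS}. It equals $H\cdot\frac nk\sum_{i\le k}i^{-1}$, so it is off by an unbounded factor. Theorem \ref{thm:general}(ii) is a bound of this cruder kind. Its proof compares the system with the probabilistic scheduling of \cite{XLAC}.

{\it (b) Systems with redundancy.}
If all $k_c=1$, the stationary distribution has a product form \cite{GZD}. For general $k_c$, Stolyar \cite{St} studies stability and many-server limits under random placement, using the workload process that we use below. Stability of the $(n,k)$ queue with heterogeneous servers is the subject of \cite{GIP}, and tails under heavy-tailed service are studied in \cite{RBB}. The stability criterion in Theorem \ref{thm:general} is a by-product of our estimates, and our contribution concerns the latency.

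{\it (c) Generator methods in steady state.}
Comparing two generators on the solution of a Poisson equation is the basis of Stein's method for queues \cite{Gu,BDF}. There the reference process is a diffusion, and the difference of the generators is an error to be estimated. Here the reference is a server without cancellations, and the difference is the quantity we want to compute. Our heavy-traffic argument follows the drift method of Eryilmaz and Srikant \cite{ES}. Lyapunov functions are used to identify overflow exponents in \cite{VL}, and the exponential smoothing of a maximum in Appendix \ref{app:Lyap} is familiar from \cite{DW}.

\subsection{Organization of the paper}
Section \ref{s:stein} introduces the workload process and derives the basic moment relation. Theorems \ref{thm:mean} and \ref{thm:place} are proved in Section \ref{s:mean}, using two estimates for queue lengths that are established in Section \ref{s:queue}. Section \ref{s:tail} contains the proofs of Theorems \ref{thm:tail} and \ref{thm:general}. The Lyapunov function is constructed in Appendix \ref{app:Lyap}, and the auxiliary lemmas are proved in Appendix \ref{app:aux}.

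\subsection{Notations}
We write $[N]=\{1,\dots,N\}$, $x^+=\max\{x,0\}$ and $\E[X;B]=\E[X1_B]$. The exponential law with rate $a$ is $\mathrm{Exp}(a)$. The law of a sum of $d$ independent such variables is $\mathrm{Erl}(d,a)$, which is the point mass at $0$ if $d=0$. Domination of random variables is meant in the usual stochastic order. In the proofs, whenever the servers are identical we choose the time unit so that $\mu=1$, and we write
\[
a_x=m+x(1-\lambda),\qquad 0\le x\le k .
\]
Then $a_k=n-k\lambda$, $H=k/a_k$, $L=\int_0^ka_x^{-1}\dif x$ and $e^{(1-\lambda)L}=a_k/m$.

\section{Workload process and Stein's equation}\label{s:stein}

\subsection{The workload process}
The workload $W_s(t)$ is the time that server $s$ would need to become idle if no request arrived after time $t$. Positive workloads decrease at unit rate between arrivals. Suppose that a request for file $c$ finds the workloads $w$, and that its tasks have service times $\sigma_s\sim\mathrm{Exp}(\mu_s)$. Later requests do not affect earlier ones, so its latency $T$ and the new workloads $w'$ are given by
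\begin{equation}\label{e:jump}
\begin{gathered}
\xi_s=w_s+\sigma_s,\qquad T=\text{the $k_c$-th smallest of }(\xi_s)_{s\in S_c},\\
w'_s=\max\{w_s,\min\{\xi_s,T\}\}\quad(s\in S_c),\qquad w'_s=w_s\quad(s\notin S_c).
\end{gathered}
\end{equation}
Thus $(W(t))_{t\ge0}$ is a Markov process on $[0,\infty)^N$ with generator
\[
\mathcal Gf(w)=-\sum_s1_{\{w_s>0\}}\partial_sf(w)+\sum_c\lambda_c\,\E_c[f(w')-f(w)],
\]
where $\E_c$ averages over the service times in \eqref{e:jump}. The next proposition is proved in Appendix \ref{app:Lyap}, and the lemmas of this section are proved in Appendix \ref{app:aux}.

\begin{proposition}\label{p:Lyap}
If $\rho<1$, the workload process is ergodic, and its stationary version $W$ satisfies $\E\exp(\eta\max_sW_s)<\infty$ for every $\eta<\gamma$.
\end{proposition}

Since Poisson arrivals see time averages, the steady-state latency $T$ is obtained by applying \eqref{e:jump} to $W$ and an independent typical request. We denote by $W'$ the resulting workloads, by $S$ the set of servers of this request, and by $D=\{s\in S:\xi_s\le T\}$ the set of those that complete their tasks. The first equality in the next lemma is the level-crossing identity \cite{BP}.

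\begin{lemma}\label{l:cross}
Let $\rho<1$. For every server $s$ and every measurable $g$ of constant sign on $[0,\infty)$,
\[
\E[g(W_s);W_s>0]=\Lambda\,\E\int_{W_s}^{W'_s}g(x)\,\dif x=\frac{\Lambda}{\mu_s}\,\E[g(\xi_s);s\in D].
\]
\end{lemma}

Taking $g=1_{(x,\infty)}$ and using $T=\max_{s\in D}\xi_s$, we get for $x\ge0$
\begin{equation}\label{e:TW}
\PP(T>x)\ \le\ \frac1\Lambda\sum_s\mu_s\PP(W_s>x)=\E\,|\{s\in D:\xi_s>x\}|\ \le\ N\,\PP(T>x).
\end{equation}
In particular, $\E e^{\eta T}<\infty$ for $\eta<\gamma$.

For a nonempty set $J$ of servers, the \emph{pooled queue} of $J$ is the $M/G/1$ queue with arrival rate $\Lambda$ whose service time is $\mathrm{Erl}(d_c(J),\mu(J))$ with probability $\lambda_c/\Lambda$. Its load is $\rho_J$.

\begin{lemma}\label{l:pool}
If $\rho\ge1$, the workload process has no stationary distribution. If $\rho<1$, then for every $J$ the variable $\max_sW_s$ dominates the stationary waiting time of the pooled queue of $J$, and $\max_sW'_s$ dominates its stationary sojourn time.
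\end{lemma}

\begin{lemma}\label{l:single}
In the $(n,k)$ fork-join queue, started empty or in steady state, the requests leave in their order of arrival. In steady state, $W'_s=T$ for $s\notin D$, and $T=\max_sW'_s$.
\end{lemma}

\begin{lemma}\label{l:gamma}
Under the assumptions of Theorem \ref{thm:place}, we have $\rho<1$ and $\gamma\ge1/H$.
\end{lemma}

\subsection{Stein's equation}
Without cancellations, the workload of one server of the $(n,k)$ fork-join queue would have the generator
\[
\mathcal G_0f(x)=-1_{\{x>0\}}f'(x)+\lambda\,\E[f(x+\sigma)-f(x)],\qquad\sigma\sim\mathrm{Exp}(1).
\]
Stein's equation $\mathcal G_0f=1_{\{x=0\}}$ is solved by $f(x)=\int_0^xe^{(1-\lambda)y}\dif y$, even if $\lambda\ge1$. The mean number of idle servers is known, and all cancellations happen at the level $T$. Comparing $\mathcal G$ with $\mathcal G_0$ on this solution therefore determines $\E e^{(1-\lambda)T}$. We carry out the comparison for all exponentials at once. Put
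\[
M(\eta)=\E e^{\eta T},\qquad K(\eta)=\E\sum_{s\in D}e^{\eta\xi_s}.
\]

\begin{proposition}\label{p:master}
Under the assumptions of Theorem \ref{thm:place}, for $0\le\eta<1/H$,
\begin{equation}\label{e:master}
mM(\eta)+(1-\lambda-\eta)K(\eta)\ \le\ a_k .
\end{equation}
For the $(n,k)$ fork-join queue, equality holds for all real $\eta<1/H$.
\end{proposition}

\begin{proof}
All expectations below are finite by Lemma \ref{l:gamma}, Proposition \ref{p:Lyap} and \eqref{e:TW}. The set $S$ is independent of $W$, and $\PP(s\in S)\le\lambda/\Lambda$. Hence, for $\eta\ge0$, Lemma \ref{l:cross} with $g(x)=e^{\eta x}-1$ gives
\begin{equation}\label{e:m1}
\E\sum_{s\in S}(e^{\eta W_s}-1)\ \le\ \frac\lambda\Lambda\sum_s\E(e^{\eta W_s}-1)=\lambda(K(\eta)-k).
\end{equation}
The same lemma with $g(x)=\eta e^{\eta x}$ gives
\begin{equation}\label{e:m2}
\E\sum_{s\in S}(e^{\eta W'_s}-e^{\eta W_s})=\eta K(\eta).
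\end{equation}
By \eqref{e:jump}, $W'_s=\xi_s$ for $s\in D$, and $W'_s\ge T$ for the $m$ servers in $S\setminus D$. Therefore
\begin{equation}\label{e:m3}
K(\eta)+mM(\eta)\ \le\ \E\sum_{s\in S}e^{\eta W'_s}.
\end{equation}
Combining the three relations yields $K+mM\le n+\lambda(K-k)+\eta K$, which is \eqref{e:master}. In the $(n,k)$ fork-join queue we have $S=[n]$ and $\Lambda=\lambda$, and Lemma \ref{l:single} applies. So \eqref{e:m1} and \eqref{e:m3} are equalities for either sign of $\eta$.
\end{proof}

\section{Proofs of Theorems \ref{thm:mean} and \ref{thm:place}}\label{s:mean}

Besides Proposition \ref{p:master} we need the following two estimates, which are proved in Section \ref{s:queue}.

\begin{proposition}\label{p:queue}
Consider the $(n,k)$ fork-join queue with $k<n$ and $\mu=1$.

(i) If $\lambda\le1$, then $\E T\ge L/2$.

(ii) As $\lambda\uparrow n/k$, we have $\limsup a_k\E T\le(k+1)/2$.
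\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:place}]
Stability follows from Lemma \ref{l:gamma} and Proposition \ref{p:Lyap}. Let $\theta=(1-\lambda)^+$, and note that $\theta<n/k-\lambda=1/H$. For $\theta\le\eta<1/H$, the coefficient of $K(\eta)$ in \eqref{e:master} is nonpositive, and $K(\eta)\le kM(\eta)$. Thus $(a_k-k\eta)M(\eta)\le a_k$, that is,
\begin{equation}\label{e:mgf}
M(\eta)\le\frac1{1-\eta H},\qquad\theta\le\eta<\frac1H .
\end{equation}
We also have $1-\theta H=e^{-\theta L}$, because both sides equal $m/a_k$ when $\lambda<1$.

By Jensen's inequality, $e^{\eta\E T}\le M(\eta)$. If $\lambda<1$, we take $\eta=\theta$ in \eqref{e:mgf} and obtain $\E T\le L$. If $\lambda\ge1$, we let $\eta\downarrow0$ and obtain $\E T\le H$.

For the tail, take $\eta=(\theta+1/H)/2$. Then \eqref{e:mgf} gives $M(\eta)\le2e^{\theta L}\le2e^{\eta L}$. By Markov's inequality, $\PP(T>L+t)\le2e^{-\eta t}\le2e^{-t/(2H)}$.
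\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
(i) Take $\eta=1-\lambda$ in the equality case of Proposition \ref{p:master}.

(ii) The upper bound is a special case of Theorem \ref{thm:place}. We next show that $\E T\ge\min\{L,H\}$. If $\lambda>1$, part (i) and Jensen's inequality give $e^{(1-\lambda)\E T}\le e^{(1-\lambda)L}$, so $\E T\ge L$. If $\lambda\le1$, we differentiate the equality \eqref{e:master} at $\eta=0$ and find
\[
k=m\,\E T+(1-\lambda)\,\E\sum_{s\in D}\xi_s\ \le\ a_k\,\E T,
\]
so $\E T\ge H$.

By Lemmas \ref{l:pool} and \ref{l:single} with $J=[n]$, the latency dominates the sojourn time of the $M/G/1$ queue with arrival rate $\lambda$ and service law $\mathrm{Erl}(k,n)$. The Pollaczek--Khinchine formula gives
\begin{equation}\label{e:PK}
\E T\ \ge\ \frac kn+\frac{\lambda k(k+1)}{2na_k}=\frac{k+1}{2a_k}+\frac{k-1}{2n}\ \ge\ \frac H2 .
\end{equation}
This proves $\E T\ge\frac12\max\{L,H\}$ for $\lambda\ge1$. For $\lambda\le1$ the same bound is Proposition \ref{p:queue}(i).

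(iii) Combine \eqref{e:PK} with Proposition \ref{p:queue}(ii).
\end{proof}

\section{Estimates for the ranked queue lengths}\label{s:queue}

This section concerns the $(n,k)$ fork-join queue with $\mu=1$. Requests leave in their order of arrival, so a server with $j$ tasks holds those of the $j$ most recent requests. The oldest request has at most $k-1$ completed tasks, so at least $m+1$ servers have the maximal queue length. We list the queue lengths in decreasing order, delete the first $m$, and call the rest $q_1\ge\dots\ge q_k$. Then $q_1$ is the number of requests in the system, and $q$ is a Markov chain. On symmetric functions its generator is
\begin{equation}\label{e:A}
\begin{split}
\mathcal Af(q)={}&\lambda[f(q+\mathbf 1)-f(q)]+\sum_{i=1}^k1_{\{q_i>0\}}[f(q-\mathbf e_i)-f(q)]\\
&+m1_{\{q_1>0\}}[f(q-\mathbf e_1)-f(q)],
\end{split}
\end{equation}
where $\mathbf e_i$ are the unit vectors and $\mathbf 1$ is their sum. Indeed, a completion at a longest queue causes a departure if exactly $m+1$ queues are longest, and otherwise shortens only that queue. In both cases the new state is a rearrangement of $q-\mathbf e_1$.

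From now on $q$ is stationary. By the distributional form of Little's law \cite{HN}, $q_1$ is mixed Poisson with parameter $\lambda T$. Hence $\E q_1=\lambda\E T$, and all moments of $q_1$ are finite. The jump rates are bounded, so $\E\mathcal Af(q)=0$ for every $f$ of polynomial growth.

Put $q_{k+1}=0$, $y_i=q_i-q_{i+1}$ and $X=\sum_iq_i=\sum_iiy_i$. The $y_i$ are the tandem queue lengths of \cite{BPC}. Let $r_i$ be the rate at which the ranked coordinate $q_i$ decreases. If $y_i>0$, this is the number of servers with exactly $q_i$ tasks, and otherwise it is zero. Equivalently,
\begin{equation}\label{e:rU}
U_0=m,\qquad r_i=(1+U_{i-1})1_{\{y_i>0\}},\qquad U_i=(1+U_{i-1})1_{\{y_i=0\}},
\end{equation}
where $U_k$ is the number of idle servers. Each $q_i$ increases at rate $\lambda$, so $\E r_i=\lambda$. Since $U_i=1+U_{i-1}-r_i$, it follows that $\E U_i=a_i$.

The main step is a lower bound on the weighted occupation probabilities of the tandem queues.

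\begin{lemma}\label{l:occ}
Let $\lambda\le1$ and $b_i=2a_i+\lambda$. For all weights $v_1\ge\dots\ge v_k\ge0$,
\[
\sum_{i=1}^kv_i\,\PP(y_i>0)\ \ge\ \lambda\sum_{i=1}^k\frac{v_i}{b_i}.
\]
\end{lemma}

\begin{proof}
By \eqref{e:rU}, $r_i^2+U_i^2=(1+U_{i-1})^2$. Taking expectations and using $1+a_{i-1}=a_i+\lambda$, we get
\[
\E r_i^2=\lambda b_i+\operatorname{Var}U_{i-1}-\operatorname{Var}U_i .
\]
As $U_0$ is constant, $\sum_{i\le j}\E r_i^2\le\lambda\sum_{i\le j}b_i$ for every $j$. The sequence $v_i/b_i^2$ is nonnegative, and it is nonincreasing because $\lambda\le1$. Summation by parts therefore gives
\[
\sum_i\frac{v_i}{b_i^2}\,\E r_i^2\le\lambda\sum_i\frac{v_i}{b_i}.
\]
Finally, $1_{\{y_i>0\}}\ge2r_i/b_i-r_i^2/b_i^2$, since the right side is at most $1$ and vanishes when $y_i=0$. We multiply by $v_i$, sum over $i$ and take expectations.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:queue}]
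(i) For $f=\sum_iq_i^2$ we have
\[
\mathcal Af=\lambda(2X+k)-2(X+mq_1)+\sum_ir_i .
\]
Thus $m\E q_1+(1-\lambda)\E X=k\lambda$, that is, $\sum_ia_i\E y_i=k\lambda$. Since $\lambda\E T=\sum_i\E y_i$, this gives
\[
\E T=H+\frac1\lambda\sum_i\Big(1-\frac{a_i}{a_k}\Big)\E y_i .
\]
We use $\E y_i\ge\PP(y_i>0)$ and Lemma \ref{l:occ}, and then $a_i/b_i\le\frac12$, to obtain
\[
\E T\ \ge\ H+\sum_i\frac{1-a_i/a_k}{b_i}\ \ge\ \frac H2+\sum_i\frac1{b_i}.
\]
For $x\in[i-1,i]$ we have $a_i\le a_x+1-\lambda$, so $b_i\le2(a_x+1)$. Hence
\[
\sum_i\frac1{b_i}\ \ge\ \frac12\int_0^k\frac{\dif x}{a_x+1}\ \ge\ \frac12\int_0^k\Big(\frac1{a_x}-\frac1{a_x^2}\Big)\dif x=\frac L2-\frac H{2m}.
\]
As $m\ge1$, the last two displays give $\E T\ge L/2$.

(ii) Let $Y=q_1-q_k$. We claim that
\begin{equation}\label{e:claim}
\E Y^2\le C,
\end{equation}
where $C$ depends on $n$ and $k$ but not on $\lambda$. Since
\[
\mathcal AX^2=\lambda(2kX+k^2)+(n-U_k)(1-2X),
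\]
we have $a_k\E X=\lambda k(k+1)/2+\E[XU_k]$. If $U_k>0$, then $q_k=0$ and $X\le kY$. Also $\E U_k^2\le n\E U_k=na_k$. By the Cauchy--Schwarz inequality, $\E[XU_k]\le k\sqrt{Cna_k}$. As $q_1\le X/k+Y$, we conclude that
\[
\lambda a_k\E T\ \le\ \frac{\lambda(k+1)}2+\sqrt{Cna_k}+a_k\sqrt C .
\]
This proves (ii), because $a_k\to0$ as $\lambda\uparrow n/k$.

To verify \eqref{e:claim}, take $f=\sum_{i<j}|q_i-q_j|^3$ in \eqref{e:A}. The first term of $\mathcal Af$ vanishes. A pair of coordinates at distance $d$ contributes at most $(d+1)^3+|d-1|^3-2d^3\le6d+2$ to the second term. This remains true if the shorter queue is empty, as the contribution is then nonpositive. Since $|d-1|^3-d^3\le1-d^2$ for integers $d\ge0$, the third term is at most $m(k-Y^2)$. Hence $m\E Y^2\le mk+k^2(3\E Y+1)$, which implies \eqref{e:claim}.
\end{proof}

\section{Proofs of Theorems \ref{thm:tail} and \ref{thm:general}}\label{s:tail}

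We prove the general result first and then specialize it.

\begin{proof}[Proof of Theorem \ref{thm:general}]
The stability criterion follows from Proposition \ref{p:Lyap} and Lemma \ref{l:pool}.

(i) By Proposition \ref{p:Lyap} and \eqref{e:TW}, $\PP(T>t)=O(e^{-\eta t})$ for every $\eta<\gamma$. For the converse, choose $J$ with $\gamma_J=\gamma$, and let $\zeta$ be the service time of its pooled queue. Then $\Lambda(\E e^{\gamma\zeta}-1)=\gamma$, and $\zeta$ has exponential moments of some order larger than $\gamma$. By the Cram\'er--Lundberg theorem \cite[Chapter XIII]{As}, the stationary waiting time of that queue has a tail asymptotic to a positive multiple of $e^{-\gamma t}$. Lemma \ref{l:pool} and \eqref{e:TW} now give $\liminf_{t\to\infty}e^{\gamma t}\PP(T>t)>0$.

(ii) We claim that there are numbers $p_{cs}\in[0,1]$, vanishing for $s\notin S_c$, such that
\begin{equation}\label{e:flow}
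\sum_sp_{cs}=k_c,\qquad\nu_s:=\sum_c\lambda_cp_{cs}\le\rho\mu_s .
\end{equation}
For a request for file $c$, the set $D$ carries the $k_c$ smallest of the $\xi_s$. So $|\{s\in D:\xi_s>x\}|\le\sum_{s\in S_c}p_{cs}1_{\{\xi_s>x\}}$. Let $\sigma\sim\mathrm{Exp}(\mu_*)$ be independent of $W$, and put $G(x)=\sum_s\nu_s\PP(W_s+\sigma>x)$. Since $\sigma$ dominates each $\sigma_s$, \eqref{e:TW} gives
\begin{equation}\label{e:G}
\Lambda\,\PP(T>x)\le\sum_s\mu_s\PP(W_s>x)\le G(x).
\end{equation}
Conditioning on $\sigma$ and using \eqref{e:flow} and \eqref{e:G}, we get
\[
e^{\mu_*x}G(x)=\Lambda\bar k+\mu_*\int_0^xe^{\mu_*y}\sum_s\nu_s\PP(W_s>y)\,\dif y
\le\Lambda\bar k+\rho\mu_*\int_0^xe^{\mu_*y}G(y)\,\dif y .
\]
By Gronwall's lemma, $G(x)\le\Lambda\bar ke^{-\mu_*(1-\rho)x}$. With \eqref{e:G} this is the tail bound. Integrating its minimum with $1$ gives the bound on $\E T$.

To construct $p$, consider a network with arcs of capacity $\lambda_ck_c$ from a source to each file $c$, of capacity $\lambda_c$ from $c$ to each $s\in S_c$, and of capacity $\rho\mu_s$ from each server $s$ to a sink. If $J$ is the set of servers on the source side of a cut, the capacity of the cut is at least
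\[
\rho\mu(J)+\sum_c\lambda_c\min\{k_c,|S_c\setminus J|\}=\rho\mu(J)+\sum_c\lambda_c(k_c-d_c(J))\ \ge\ \sum_c\lambda_ck_c .
\]
By the max-flow min-cut theorem, some flow saturates all arcs leaving the source. Writing its value on the arc $(c,s)$ as $\lambda_cp_{cs}$, we obtain \eqref{e:flow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
The sets with $\rho_J>0$ are those of size $m+j$ with $1\le j\le k$. The pooled queue of such a set has service law $\mathrm{Erl}(j,m+j)$, and we call its exponent $\gamma_j$. Thus $\gamma_1=m+1-\lambda$, and $\gamma_k$ is as in the statement. For $\eta>0$ and $\alpha=\log(1+\eta/\lambda)$, the definition of $\psi_J$ shows that
\[
\eta<\gamma_j\iff\eta<(m+j)(1-e^{-\alpha/j}).
\]
The function $x\mapsto(m+1/x)(1-e^{-\alpha x})$ has derivative
\[
e^{-\alpha x}\Big[m\alpha-\frac{e^{\alpha x}-1-\alpha x}{x^2}\Big],
\]
and the bracket is decreasing in $x>0$. So this function attains its minimum over $[1/k,1]$ at an endpoint. It follows that $\min_j\gamma_j=\min\{\gamma_1,\gamma_k\}$, and Theorem \ref{thm:general}(i) gives the limit.

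The bound $\gamma\ge1/H$ is Lemma \ref{l:gamma}. With $z=k\gamma_k/n$ we have
\[
1+z/\rho=(1-\gamma_k/n)^{-k}\ge e^z\ge1+z+z^2/2 .
\]
Hence $z\le2(1-\rho)/\rho$, that is, $\gamma_k\le2/(\rho H)$.

The upper bound on the tail is contained in Theorem \ref{thm:place}. For the lower bound we use the argument of Kingman \cite{Ki}. Choose $j$ with $\gamma_j=\gamma$, and take independent $\zeta\sim\mathrm{Erl}(j,m+j)$, $\tau\sim\mathrm{Exp}(\lambda)$ and $Z\sim\mathrm{Exp}(\gamma)$. The variable $(Z-\tau)^+$ is $\mathrm{Exp}(\gamma)$ with probability $p=\lambda/(\lambda+\gamma)$ and is zero otherwise. Since $p\,\E e^{\gamma\zeta}=1$,
\[
\PP\big((Z-\tau)^++\zeta>t\big)=e^{-\gamma t}+\PP(\zeta>t)-p\,\E[e^{\gamma(\zeta-t)};\zeta>t]\ \ge\ e^{-\gamma t}.
\]
The inequality holds because an Erlang variable $\zeta$ dominates the law of $\zeta-t$ given $\zeta>t$. So one step of the monotone recursion for sojourn times maps $Z$ to a variable that dominates $Z$. By iteration, the stationary sojourn time of the pooled queue dominates $Z$. Lemmas \ref{l:pool} and \ref{l:single} give $\PP(T>t)\ge e^{-\gamma t}$.
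\end{proof}

\appendix

\section{Proof of Proposition \ref{p:Lyap}}\label{app:Lyap}

Fix $0<\eta<\gamma$. For a parameter $\beta>0$, define
\[
\Phi(w)=\sum_s\mu_se^{\beta w_s},\qquad V(w)=\Phi(w)^{\eta/\beta},\qquad u_s(w)=\frac{e^{\beta w_s}}{\Phi(w)},
\]
so that $\sum_s\mu_su_s=1$.

An \emph{$(R,r)$-request} acts on $w$ by \eqref{e:jump} with $(S_c,k_c)$ replaced by $(R,r)$, and leaves $w$ unchanged if $r=0$. We call $(R,r)$ \emph{admissible} if $r\ge0$ and, for some file $c$, $R\subset S_c$ and $|R|-r=|S_c|-k_c$. For such a pair, let $u_{(1)}\le u_{(2)}\le\cdots$ be the values $u_s(w)$ with $s\in R$, and put
\[
Q_{R,r}(w)=\prod_{i=1}^r\frac1{1-\eta u_{(i)}}.
\]
For $i\le r$, the set $J=\{s:u_s\ge u_{(i)}\}$ contains at least $|S_c|-k_c+1$ servers of $S_c$. Thus $d_c(J)\ge1$, and $\gamma\le\gamma_J<\mu(J)\le1/u_{(i)}$. This shows that
\begin{equation}\label{e:u}
u_{(i)}<1/\gamma\quad(i\le r),\qquad 1\le Q_{R,r}\le(1-\eta/\gamma)^{-N}.
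\end{equation}

\begin{lemma}\label{l:onejump}
Let $\delta>0$, and let $\beta$ be so small that
\[
\kappa:=\frac{\beta N\eta}{\gamma-\eta}\le\frac{\delta}{1+\delta}\Big(1-\frac\eta\gamma\Big)\mu_* .
\]
If $w'$ is the result of an admissible $(R,r)$-request acting on $w$, then
\[
\E V(w')\le(1+\delta)^r\,V(w)\,Q_{R,r}(w).
\]
\end{lemma}

\begin{lemma}\label{l:convex}
For all $w$ and $\beta$, we have $\sum_c\lambda_c(Q_{S_c,k_c}(w)-1)-\eta\le\max_J\psi_J(\eta)$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:Lyap}]
Since $0<\eta<\gamma$, we have $\max_J\psi_J(\eta)=-3\e$ for some $\e>0$. Choose $\delta>0$ with $\Lambda((1+\delta)^N-1)(1-\eta/\gamma)^{-N}\le\e$, and then choose $\beta$ as in Lemma \ref{l:onejump}. We have $\partial_sV=\eta\mu_su_sV$, and $u_s=1/\Phi$ when $w_s=0$. The two lemmas and \eqref{e:u} give
\[
\frac{\mathcal GV}V\le-\eta+\frac{\eta\mu([N])}\Phi+\sum_c\lambda_c\big[(1+\delta)^{k_c}Q_{S_c,k_c}-1\big]\le-2\e+\frac{\eta\mu([N])}\Phi .
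\]
Hence $\mathcal GV\le-\e V+C$ for some constant $C$, and $V$ has compact sublevel sets. From any point of $[0,t]^N$, the process is at the origin at time $t$ with probability at least $e^{-\Lambda t}$. So compact sets are petite for a skeleton chain. By \cite[Theorem 6.1]{MT}, these properties imply that the process is exponentially ergodic and that its stationary law integrates $V$. Since $V(w)\ge\mu_*^{\eta/\beta}\exp(\eta\max_sw_s)$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:onejump}]
We use induction on $r$. The case $r=0$ is trivial, so let $r\ge1$. For $x\ge x_0:=\min_{s\in R}w_s$, let $w(x)$ have coordinates $\max\{w_s,x\}$ for $s\in R$ and $w_s$ for $s\notin R$. Put
\[
F(x)=V(w(x))\,Q_{R,r}(w(x)),\qquad v(x)=\frac{e^{\beta x}}{\Phi(w(x))}=\min_{s\in R}u_s(w(x)).
\]
By \eqref{e:u}, $v<1/\gamma$. The first completion time $\xi=\min_{s\in R}\xi_s$ has hazard rate
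\[
h(x)=\sum_{s\in R}\mu_s1_{\{w_s<x\}}\ge\mu_*,\qquad x>x_0 .
\]
Let $P(x)=\PP(\xi>x)$, and let $s^*$ be the server at which the minimum is attained.

Given $(\xi,s^*)$, lack of memory shows that $w'$ is distributed as the result of an $(R\setminus\{s^*\},r-1)$-request acting on $w(\xi)$. This pair is admissible. As $s^*$ carries the smallest value of $u_s(w(\xi))$ in $R$,
\[
Q_{R\setminus\{s^*\},r-1}(w(\xi))=(1-\eta v(\xi))\,Q_{R,r}(w(\xi)).
\]
The induction hypothesis therefore gives
\begin{equation}\label{e:ind}
\E V(w')\le(1+\delta)^{r-1}\int_{x_0}^\infty(1-\eta v)\,hFP\,\dif x .
\end{equation}

The functions $F$ and $P$ are locally Lipschitz. The derivative of $\log V(w(x))$ is $\eta hv$ almost everywhere. Since $\Phi(w(x))$ increases with $x$, each $\log u_s(w(x))$ grows at rate at most $\beta$, and hence so does each $\log u_{(i)}$. By \eqref{e:u}, $\log Q_{R,r}(w(x))$ then grows at rate at most $\kappa$. Thus, almost everywhere,
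\[
-(FP)'\ \ge\ \big[(1-\eta v)h-\kappa\big]FP\ \ge\ \frac{(1-\eta v)\,hFP}{1+\delta},
\]
by the choice of $\beta$. As $FP\ge0$, the integral in \eqref{e:ind} is at most $(1+\delta)F(x_0)$. Finally $w(x_0)=w$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:convex}]
Write $u=\int_0^\infty1_{\{u>t\}}\dif t$. Since $\sum_s\mu_su_s=1$, this expresses $u$ as a convex combination $\sum_l\alpha_l1_{J_l}/\mu(J_l)$, where the $J_l$ are the nonempty upper level sets of $u$. For each file $c$, let $D_c$ be a set of $k_c$ servers carrying the smallest values of $u$ in $S_c$. Then $|D_c\cap J_l|=d_c(J_l)$ for every $l$.

The function $z\mapsto\prod_{s\in D_c}(1-\eta z_s)^{-1}$ is log-convex, and hence convex, on the set where $\eta z_s<1$ for all $s\in D_c$. This set contains each $1_{J_l}/\mu(J_l)$, because $d_c(J_l)\ge1$ implies $\mu(J_l)>\gamma$. Therefore
\[
Q_{S_c,k_c}(w)-1\ \le\sum_{l:\,d_c(J_l)\ge1}\alpha_l\Big[\Big(1-\frac\eta{\mu(J_l)}\Big)^{-d_c(J_l)}-1\Big].
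\]
Multiplying by $\lambda_c$ and summing over $c$, we see that the expression in the lemma is at most $\sum_l\alpha_l\psi_{J_l}(\eta)$.
\end{proof}

\section{Proofs of the auxiliary lemmas in Section \ref{s:stein}}\label{app:aux}

\begin{proof}[Proof of Lemma \ref{l:cross}]
We may assume $g\ge0$. If $g$ is continuous with compact support, the first equality is $\E\mathcal Gf(W)=0$ for the bounded function $f(w)=\int_0^{w_s}g(x)\dif x$. Both sides are integrals of $g$ against locally finite measures, so the equality extends to all measurable $g\ge0$.

For the second equality, we condition on $W=w$ and on the file $c$, and may assume $s\in S_c$. Let $T_s$ be the $k_c$-th smallest of the $\xi_j$ with $j\in S_c\setminus\{s\}$, where $T_s=\infty$ if $k_c=|S_c|$. It is independent of $\xi_s$. Almost surely $\min\{\xi_s,T\}=\min\{\xi_s,T_s\}$, and $s\in D$ if and only if $\xi_s<T_s$. Hence
\[
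\mu_s\,\E_c\int_{w_s}^{w'_s}g(x)\,\dif x=\int_{w_s}^\infty g(x)\,\PP(T_s>x)\,\mu_se^{-\mu_s(x-w_s)}\,\dif x=\E_c[g(\xi_s);s\in D].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:pool}]
Let $Z_J(w)=\sum_{s\in J}\mu_sw_s/\mu(J)$, which is at most $\max_sw_s$. Consider a request for file $c$ that finds the workloads $w$. Put $d=d_c(J)$ and
\[
I(x)=\sum_{s\in J\cap S_c}\mu_s(\min\{x,\xi_s\}-w_s)^+ .
\]
By \eqref{e:jump}, $Z_J(w')-Z_J(w)=I(T)/\mu(J)$. Let $x_0=0$, and let $x_1<x_2<\cdots$ be the values $\xi_s$ with $s\in J\cap S_c$. Given the first $i-1$ of these values and the servers attaining them, $I(x_i)-I(x_{i-1})$ is the integrated hazard of $x_i$ evaluated at $x_i$. These increments are therefore independent $\mathrm{Exp}(1)$ variables. At least $d$ servers of $J$ complete their tasks, so $T\ge x_d$. Thus the jump of $Z_J$ is at least $I(x_d)/\mu(J)$, which has the law $\mathrm{Erl}(d,\mu(J))$ whatever the past.

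We use these variables as the service times of a pooled queue started empty. Between arrivals, $Z_J(W(t))$ is nonnegative and decreases at rate at most $1$. So it is never below the workload of the pooled queue. If $\rho_J\ge1$, that workload tends to infinity in probability, and no stationary distribution exists. If $\rho<1$, we start from $W$ and let $t\to\infty$ to see that $Z_J(W)$ dominates the stationary waiting time. Adding one jump shows that $Z_J(W')$ dominates the stationary sojourn time.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:single}]
Let $\Gamma$ be the closed set of vectors whose maximum is attained by at least $m+1$ coordinates. If $w\in\Gamma$, at most $k-1$ of the $\xi_s$ satisfy $\xi_s\le\max_jw_j$. Hence $T>\max_jw_j$ and $w'_s=\min\{\xi_s,T\}$. So $w'\in\Gamma$, and its maximum is $T$. The set $\Gamma$ contains the origin and is preserved between arrivals. The process started empty thus stays in $\Gamma$, and by ergodicity $W\in\Gamma$ almost surely. Finally, $\max_jw_j$ is the time until all earlier requests have left, so $T>\max_jw_j$ shows that requests leave in order.
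\end{proof}

\begin{proof}[Proof of Lemma \ref{l:gamma}]
Let $|J|=j$ and $i_c=|S_c\cap J|$. Then $d_c(J)=(i_c-m)^+\le i_ck/n$, and $\sum_c\lambda_ci_c\le\lambda j$. Hence $\rho_J\le k\lambda/n<1$.

Now let $0<\eta<1/H=n/k-\lambda$, and suppose that $\rho_J>0$. Then $j\ge m+1\ge n/k>\eta$. Also $\eta d_c(J)/j\le\eta k/n<1$. Bernoulli's inequality $(1-\eta/j)^d\ge1-\eta d/j$ gives
\[
\psi_J(\eta)\le\sum_c\lambda_c\frac{\eta d_c(J)/j}{1-\eta k/n}-\eta\le\eta\Big(\frac{k\lambda}{n-k\eta}-1\Big)<0 .
\]
So $\gamma_J>\eta$ for all $J$, and $\gamma\ge1/H$.
\end{proof}

\end{document}
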